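# A short proof of the compound Poisson theorem for sums over amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye, Orbanz and Austern bound the total variation distance between a compound Poisson law and a sum of mixing indicators over a Følner set. We give a short proof of their theorem by differentiating one generating function. It uses no outside result and gives absolute constants in place of Stein factors, so their bounded-mean hypothesis can be dropped. A few more lines give the bound with Stein factors. One correction is unavoidable: for non-invariant laws the theorem is false as printed, because of its boundary term. We give a counterexample and correct that term. For invariant laws we prove the limit theorem exactly as stated.

## 1. The theorem

### Setting

We use the setting of [9] and suppress the index $n$. A countable group $G$ carries a left-invariant metric $d$ with finite closed balls $B_j(x)$. Put $B_j=B_j(e)$ and $s_j=|B_{j+1}\setminus B_j|$. The group acts measurably on a standard Borel space, $X$ is a random element of that space, and $f$ is a measurable $\{0,1\}$-valued function. Fix a finite nonempty set $A\subset G$ and an integer $b\ge1$, and let

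$$Y_x=f(xX),\qquad W=\sum_{x\in A}Y_x,\qquad S_x=\sum_{y\in B_b(x)}Y_y .$$

We write $P,E$ for probability and expectation *conditional on the invariant $\sigma$-field*. The expectation $\mathbb E$ and the norms $\|\cdot\|_p$ are unconditional. Put

$$q_x=P(Y_x=1),\qquad q(D)=\sum_{x\in D}q_x,\qquad \lambda_k=\frac1k\sum_{x\in A}P(Y_x=1,\ S_x=k).$$

Under $P$, let $Z$ be compound Poisson with generating function $\exp\sum_{k\ge1}\lambda_k(z^k-1)$. We want to bound $\Delta=\mathbb E\,d_{TV}(W,Z)$, where the distance is computed under $P$.

The mixing coefficients are

$$\Psi_p(j)=\big\|\sup|P(J\mid I)-P(J)|\big\|_p,\qquad
\xi_p(j)=\bigg\|\sup\frac{\big|\sum_k [P(I_k\cap J_k)-P(I_k)P(J_k)]\big|}{P(\bigcup_k I_k)}\bigg\|_p .$$

The first supremum is over $x\in G$, $I\in\sigma(Y_x)$ and $J\in\sigma(Y_y:d(x,y)\ge j)$. In the second, the $I_k$ are disjoint, and each pair $(I_k,J_k)$ is of the same kind with $\sigma(Y_x,S_x)$ in place of $\sigma(Y_x)$.

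The outer and inner boundaries of $A$ are

$$\partial^+A=AB_b\setminus A=AB_b\,\triangle\,A,\qquad \partial^-A=\{x\in A:B_b(x)\not\subset A\}.$$

Let $\mu_p=\sum_{x\in A}\|q_x\|_{p/(p-1)}$ and $\eta_p=\big(|A|^{p-1}\sum_{x\in A}(\mathbb Eq_x)^p\big)^{1/p}$. The error terms are

$$\Gamma=\mathbb E\sum_{x\in A}q_x\,q(B_{2b}(x)),\qquad \beta^\pm=\inf_{p\ge1}\eta_p\Big(\frac{|\partial^\pm A|}{|A|}\Big)^{1-1/p},$$

$$M_\Psi=\inf_{p\ge1}\mu_p\sum_{j\ge b}s_j\Psi_p(j),\qquad M_\xi=\inf_{p\ge1}\mu_p\sum_{j\ge 2b}s_j\xi_p(j),\qquad R=2\Gamma+M_\Psi+2M_\xi .$$

In [9], $\Gamma$ is written $|B_{2b}|\gamma_n(2b)/|A|$.

Finally, for an indicator function $h$ on $\{0,1,\dots\}$, let $g_h$ be the bounded solution [4] of Stein's equation

$$wg(w)-\sum_k k\lambda_k\,g(w+k)=h(w)-Eh(Z),\qquad w\ge0. \tag{1}$$

The Stein factors are $H_0=\sup|g_h(w)|$ and $H_1=\sup|g_h(w+1)-g_h(w)|$, with suprema over $h$ and $w\ge1$.

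### The published statement

The main result of [9], Theorem 6, asserts that

$$\Delta\le\|H_0\|_\infty\,\beta^++\|H_1\|_\infty R. \tag{2}$$

It concludes that $\Delta\to0$ along any sequence of data such that:

- **(A1)** $\|q(A)\|_\infty$ is bounded;
- **(A2)** $\Gamma\to0$;
- **(A3)** $\beta^+\to0$;
- **(A4)** $M_\Psi,M_\xi\to0$.

The law of $X$ is not assumed invariant. In that generality both assertions are false (Section 3). We prove the following.

**Theorem 1.**

**(a)** For every $X$,
$$\Delta\le\beta^-+2R.$$
If $\mathbb EY_x$ does not depend on $x$, in particular if the law of $X$ is invariant, then also
$$\Delta\le\beta^++2R.$$

**(b)** For every $X$,
$$\Delta\le2\|H_0\|_\infty\,\beta^-+\|H_1\|_\infty R.$$

Thus, for invariant laws, (A2)–(A4) as printed imply $\Delta\to0$, and (A1) is not needed. The same holds for arbitrary laws if $|\partial^-A|\le|\partial^+A|$, as for boxes in $\mathbb Z^r$ with the maximum metric. In general it holds with $\beta^-$ in (A3).

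Part (b) is (2) with a corrected boundary term. All other terms and constants are unchanged.

I do not know whether the factor $2$ in the boundary term of (b) is needed. For invariant laws, (a) gives (2) verbatim when $\|H_1\|_\infty\ge2$, since $H_1\le2H_0$; I do not claim (2) for smaller $H_1$. The argument in [9] settles neither point, as Section 3 explains. The separate theorem on subsampled sums in [9] is not treated here.

### Earlier work, and what is new

The only earlier argument I know for this theorem is the original one, which runs through nine lemmas. It follows the local form of Stein's method, due to Barbour, Chen and Loh [4] and Roos [8]. Its limit statement rests on the estimate

$$H_0,\ H_1\le\exp\sum_k\lambda_k \tag{3}$$

from [4, Theorem 4]. Related results under other mixing conditions appear in [6, 7]. The exponential factor can also be avoided by "declumping" [1, 5]. That method passes to a new family of marked indicators, whose dependence must then be estimated.

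Our simplification has two sources.

1. **An explicit identity, (4) below.** We thin whole clusters, differentiate, and share each cluster's contribution equally among its points. This produces exactly the factor $1/k$ in $\lambda_k$. The resulting test function is visibly bounded by $1$, and the mixing hypothesis applies to it directly. The limit theorem then needs no Stein solution, no estimate (3), no declumped process and no decomposition into shells.
2. **The coefficient $\xi$ bounds a total variation distance.** This observation replaces the long mixing lemma of [9].

The interpolation is the immigration–death semigroup of Barbour and Brown [2, 3], applied to clusters and written with generating functions. The three-term comparison below is the usual one of the local method [4, 8]. The telescoping over shells, used only for (b), comes from [9].

## 2. Proof

We work under $P$ and average only in Step 5. Amenability plays no role.

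Let $\omega=\{x\in A:Y_x=1\}$, and let $\omega'$ be a copy of $\omega$ independent of all the $Y_y$. For $x\in A$ with $q_x>0$, let $P_x,E_x$ denote further conditioning on $Y_x=1$. With $x$ understood, write

$$\omega_j=\omega\setminus B_j(x),\qquad\omega'_j=\omega'\setminus B_j(x),\qquad r_x=q(B_{2b}(x)).$$

Computing distances under $P_x$, and with $\max\emptyset=0$, define

$$\psi_j=\max_x d_{TV}(\omega_j,\omega_j'),\qquad \chi_j=\max_x d_{TV}\big((S_x,\omega_j),(S_x,\omega'_j)\big).$$

We will use that the expectations of a function bounded by $c$ in absolute value, under two laws, differ by at most $2c$ times their distance.

Fix an indicator function $h$.

### Step 1. The identity

Given $\alpha\subset A$, join two of its points if their distance is at most $b$. Call the connected components *clusters*, and let $C_x$ be the cluster of $x\in\alpha$.

**Lemma.** There is a function $F(k,\alpha)$, defined for $k\ge1$ and $\alpha\subset A$, such that

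$$h(|\alpha|)-Eh(Z)=\sum_{x\in\alpha}F(|C_x|,\alpha\setminus C_x)-\sum_k k\lambda_kF(k,\alpha), \tag{4}$$

$$|F|\le1,\qquad |F(k,\alpha)-F(l,\alpha)|\le1/k\quad(k\le l). \tag{5}$$

*Proof.* For $0\le t\le1$, consider the probability generating function

$$\Phi_t^\alpha(z)=\prod_{\text{clusters }C\text{ of }\alpha}\big(1-t+tz^{|C|}\big)\cdot\exp\Big((1-t)\sum_k\lambda_k(z^k-1)\Big).$$

It equals $Ez^Z$ at $t=0$ and $z^{|\alpha|}$ at $t=1$. Deleting a cluster leaves the others unchanged, so the product rule gives

$$\partial_t\Phi_t^\alpha=\sum_C(z^{|C|}-1)\Phi_t^{\alpha\setminus C}-\sum_k\lambda_k(z^k-1)\Phi_t^\alpha. \tag{6}$$

Both sums are finite. Write $\langle\sum_w c_wz^w\rangle=\sum_wc_wh(w)$, and set

$$a_k=\int_0^1\langle z^k\Phi_t^\alpha\rangle\,dt\in[0,1],\qquad F(k,\alpha)=\frac{a_k-a_0}{k}.$$

Integrate (6) over $t$, coefficient by coefficient, and apply $\langle\cdot\rangle$. All series converge absolutely. This gives (4), since a cluster $C$ occurs $|C|$ times in the sum over $x$.

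Clearly $|F|\le1$. For $k\le l$,

$$k\big(F(k,\alpha)-F(l,\alpha)\big)=a_k-\Big(\tfrac kl\,a_l+\big(1-\tfrac kl\big)a_0\Big)$$

is a difference of two numbers in $[0,1]$. ∎

### Step 2. Three differences

Let $F$ be any function satisfying (4). Put $\alpha=\omega$ and take expectations. By the definition of $\lambda_k$ and the independence of $\omega'$,

$$\sum_kk\lambda_k\,EF(k,\omega)=\sum_{x\in A}q_x\,E_xF(S_x,\omega').$$

Therefore

$$Eh(W)-Eh(Z)=\sum_{x\in A}q_x\,E_x[T_1+T_2+T_3], \tag{7}$$

where

$$\begin{aligned}
T_1&=F(|C_x|,\omega\setminus C_x)-F(S_x,\omega_{2b}),\\
T_2&=F(S_x,\omega_{2b})-F(S_x,\omega'_{2b}),\\
T_3&=F(S_x,\omega'_{2b})-F(S_x,\omega').
\end{aligned}$$

Two counts control $T_1$:

$$V_x=|\{y\in\omega:b<d(x,y)\le2b\}|,\qquad D_x=\sum_{y\in B_b(x)\setminus A}Y_y.$$

Note that $D_x>0$ forces $x\in\partial^-A$.

### Step 3. The bound with absolute constants

Take $F$ from the Lemma. Since $|F|\le1$,

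$$|E_xT_2|\le2\chi_{2b},\qquad E_x|T_3|\le2P\big(\omega'\cap B_{2b}(x)\ne\emptyset\big)\le2r_x.$$

If $x\in\omega$ and $V_x=0$, the triangle inequality gives $C_x=\omega\cap B_b(x)$. In that case $\omega\setminus C_x=\omega_{2b}$ and $S_x=|C_x|+D_x$. So (5) yields

$$|T_1|\le2\cdot\mathbf 1\{V_x>0\}+\frac{\mathbf 1\{V_x=0,\ D_x>0\}}{|C_x|}.$$

As $V_x$ is a function of $\omega_b$, we have $P_x(V_x>0)\le r_x+\psi_b$. The second term contributes at most $EK$ to (7), where

$$K=\sum_{x\in\omega:\ V_x=0,\ D_x>0}\frac1{|C_x|}.$$

Clearly $K\le\sum_{x\in\partial^-A}Y_x$. We also have $K\le\sum_{y\in\partial^+A}Y_y$. Indeed, each $x$ counted in $K$ lies within $b$ of some $y\in\partial^+A$ with $Y_y=1$. Two such points near the same $y$ are within $2b$ of each other, hence within $b$ because $V_x=0$. So all such points near a given $y$ lie in one cluster, and together contribute at most $1$.

Taking the supremum over $h$ in (7), we obtain

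$$d_{TV}(W,Z)\le\min\{q(\partial^-A),q(\partial^+A)\}+2\sum_{x\in A}q_x\,(2r_x+\psi_b+\chi_{2b}). \tag{8}$$

### Step 4. The bound with Stein factors

Now take $F(k,\alpha)=g(k+|\alpha|)$ with $g=g_h$. For this $F$, identity (4) is just (1), so (7) holds. All arguments of $g$ below are at least $1$.

First, $E_x|T_3|\le H_1r_x$. Next, $T_1=g(W)-g(W+D_x-V_x)$. Inserting $g(W+D_x)$ gives

$$|T_1|\le2H_0\mathbf 1\{x\in\partial^-A\}+H_1V_x.$$

For $y\in A\setminus B_j(x)$ we have $P_x(Y_y=1)\le q_y+\psi_j$, so $E_xV_x\le r_x+\sum_{j\ge b}s_j\psi_j$.

For $T_2$, use the finite telescoping sum

$$g(S_x+|\omega_{2b}|)=g(S_x)+\sum_{j\ge2b}\big[g(S_x+|\omega_j|)-g(S_x+|\omega_{j+1}|)\big]$$

and the same sum for $\omega'$. The $j$th bracket is a function of $(S_x,\omega_j)$ bounded by $H_1s_j$. Hence $|E_xT_2|\le2H_1\sum_{j\ge2b}s_j\chi_j$. Altogether,

$$d_{TV}(W,Z)\le2H_0\,q(\partial^-A)+H_1\sum_{x\in A}q_x\Big(2r_x+\sum_{j\ge b}s_j\psi_j+2\sum_{j\ge2b}s_j\chi_j\Big). \tag{9}$$

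### Step 5. Averaging

Taking $I=\{Y_x=1\}$ in the definition of $\Psi_p$ shows that $\|\psi_j\|_p\le\Psi_p(j)$.

Given a set $\mathcal S$ of pairs, take $I_k=\{Y_x=1,S_x=k\}$ and $J_k=\{(k,\omega_j)\in\mathcal S\}$. Then

$$P_x\big((S_x,\omega_j)\in\mathcal S\big)-P_x\big((S_x,\omega'_j)\in\mathcal S\big)=\frac{\sum_k[P(I_k\cap J_k)-P(I_k)P(J_k)]}{P(\bigcup_kI_k)},$$

so $\|\chi_j\|_p\le\xi_p(j)$. Only finitely many events are involved, so there is no measurability issue.

By definition, $\mathbb E\sum_{x\in A}q_xr_x=\Gamma$. Hölder's inequality gives

$$\mathbb E\Big[q(A)\sum_{j\ge b}s_j\psi_j\Big]\le M_\Psi,\qquad \mathbb E\Big[q(A)\sum_{j\ge2b}s_j\chi_j\Big]\le M_\xi,\qquad \mathbb E\,q(\partial^-A)\le\beta^-.$$

Averaging (9) proves (b).

For (a), note that $\psi_b\le\sum_{j\ge b}s_j\psi_j$. Indeed, $\psi_b=\psi_j$ for the first $j\ge b$ with $s_j\ge1$. If there is no such $j$, then $B_b=G$ and $\psi_b=0$. Likewise $\chi_{2b}\le\sum_{j\ge2b}s_j\chi_j$. Averaging (8) now gives $\Delta\le\beta^-+2R$.

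Finally, suppose $\mathbb EY_x=c$ for all $x$. Then $\eta_p=c|A|$, so $\beta^+=c\min\{|A|,|\partial^+A|\}$. This also bounds the mean of the minimum in (8), and $\Delta\le\beta^++2R$ follows. ∎

## 3. Why the boundary term must be corrected

**Proposition 2.** There is a sequence of examples on $G=\mathbb Z$, with Følner sets $A$, that satisfies (A1)–(A4) and has $\Delta\ge1/e$. Inequality (2) fails for all large $n$.

*Proof.* Let $n\ge2$, $b=n$ and $N=n(n-1)$. For $x\notin n\mathbb Z$, let the $Y_x$ be independent Bernoulli$(1/N)$ variables. For $m\in\mathbb Z$, set

$$Y_{mn}=\max(Y_{mn+1},\dots,Y_{mn+n-1}).$$

Take $X=(Y_x)_{x\in\mathbb Z}$ with the shift action, let $f$ be the coordinate at $0$, and let

$$A=\{1,\dots,n^2-1\}\setminus n\mathbb Z.$$

This set has $N$ points and is a union of $n$ intervals, so both $A$ and $-A$ form Følner sequences.

The restrictions of $X$ to the blocks $\{mn,\dots,mn+n-1\}$ are i.i.d. A shift-invariant event is invariant under the shift by $n$, and so has probability $0$ or $1$. Thus $P$ is the unconditional law. The four conditions hold:

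- **(A1)** $q(A)=1$.
- **(A2)** Each block has $q$-mass at most $2/n$, and $B_{2n}(x)$ meets five blocks. So $\Gamma\le10/n$.
- **(A3)** $\eta_p=1$ and $|\partial^+A|=3n-1$. So $\beta^+\le(3n-1)/N$.
- **(A4)** The block containing $x$ lies within distance $n-1$ of $x$. The blocks meeting $B_n(x)$ lie within distance $2n-1$ of $x$. By independence of the blocks, $M_\Psi=M_\xi=0$.

If $x\in A$ and $Y_x=1$, the first site of its block is also occupied, so $S_x\ge2$. Hence $\lambda_1=0$ and $P(Z=1)=0$. But $W$ is Binomial$(N,1/N)$, so

$$\Delta\ge P(W=1)=(1-1/N)^{N-1}\ge1/e.$$

Since $\sum_k\lambda_k\le1$, estimate (3) gives $H_0,H_1\le e$. The right side of (2) is therefore $O(1/n)$. ∎

In this example $\partial^-A=A$ and $\beta^-=1$, in agreement with Theorem 1.

The two differences between (2) and Theorem 1(b) correspond to two slips in [9].

- Lemma 18 there bounds the number of pairs $(x,u)\in A\times B_b$ with $xu\notin A$ by $|AB_b\triangle A|$. Many pairs can have the same product, so this fails.
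- Lemma 24 there bounds $\sum_k|\mathbf 1\{S_x=k\}-\mathbf 1\{S_x-D_x=k\}|$ by $\mathbf 1\{D_x>0\}$ on the event $Y_x=1$. The sum equals $2\cdot\mathbf 1\{D_x>0\}$.
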